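\documentclass[a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{a4wide}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\e}{\varepsilon}
\newcommand{\hn}{\mathcal H^{N-1}}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\ch}{\mathcal C}

\title[The critical patch problem with an arbitrary reaction term]{Optimality and non-optimality of the ball in the critical patch problem with an arbitrary reaction term}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We ask whether the existence of a positive solution of $-\Delta u=f(u)$, with zero Dirichlet data in a domain of $\R^N$, forces the existence of one in the ball of the same volume. The function $f$ is only assumed to be Lipschitz on $[0,1]$ with $f(1)\le0$. We prove that the answer is positive for domains which are Steiner symmetric with respect to the mirrors of a reflection group of rank $N$, together with a pointwise estimate of Talenti type. This gives a sharp Faber--Krahn inequality for the existence threshold of bistable and ignition equations. For general domains the answer is negative: the inequality fails by arbitrarily large factors, and if $N\ge3$ it does so among topological balls.
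\end{abstract}

\maketitle

\section{Introduction}

The subject of this paper is the influence of the shape of a bounded domain $\Omega\subset\R^N$, $N\ge2$, on the solvability of the problem
\begin{equation}\label{eq:P}
-\Delta u=f(u)\ \text{ in }\Omega,\qquad 0<u\le1\ \text{ in }\Omega,\qquad u=0\ \text{ on }\partial\Omega .
\end{equation}
Our standing assumption is that
\begin{equation}\label{eq:f}
f:[0,1]\to\R\ \text{ is Lipschitz continuous and }\ f(1)\le0 .
\end{equation}
We write $\Omega^*$ for the ball centred at the origin with the same volume as $\Omega$, and $u^*$ for the radially nonincreasing rearrangement of $u$.

In population dynamics, a solution of \eqref{eq:P} is a steady state of a species with carrying capacity $1$ living in a habitat with hostile surroundings. Finding the habitats which sustain such a state is the critical patch problem, which goes back to Skellam \cite{Ske}; see \cite{CC} for an account. For logistic growth a steady state exists exactly when the first Dirichlet eigenvalue of $\Omega$ is less than $f'(0)$. The Faber--Krahn inequality then says that the smallest viable habitat is a ball. The question we address is whether this remains true for other reaction terms. The main examples are the bistable function
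\begin{equation}\label{eq:cubic}
f_a(u)=u(1-u)(u-a),\qquad 0<a<\tfrac12,
\end{equation}
which models a strong Allee effect, and the ignition terms of combustion theory.

For these nonlinearities the question is out of reach of the usual symmetrization arguments. The existence threshold is not determined by the linearization at $0$. It is not determined by the sign of the least energy either: the P\'olya--Szeg\H{o} inequality transfers to the ball the existence of a state of negative energy, but the first solutions to appear have in general positive energy. Talenti's theorem \cite{Tal} gives a pointwise comparison when $f$ is nonnegative and nondecreasing (see \cite{Ban}). Its variants give comparisons of concentrations under structural conditions on the lower order terms (see \cite{ALT}), or pointwise comparisons with a different equation on the ball (see \cite{HR}).

The same difficulty is present in the interior Bernoulli problem, a singular limit of the ignition case, for which the optimality of the ball was conjectured by Flucher and Rumpf \cite{FR}. For that problem the threshold of energy minimizers is treated in \cite{DK}, convex sets of given mean width in \cite{BS}, and non-sharp bounds in terms of the volume are obtained in \cite{DS}. We are not aware of a published answer for \eqref{eq:P}, even when $f=f_a$ and $\Omega$ is a square.

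We first prove that the ball is optimal, \emph{for every $f$ as in \eqref{eq:f}}, among the domains that we call fully symmetric (Definition~\ref{def:sym}). This class contains all boxes, ellipsoids and regular polytopes, as well as many nonconvex sets. Every solution $u$ in such a domain satisfies $u^*\le U$ for a solution $U$ of the same equation in $\Omega^*$, and unless $\Omega$ is a ball the problem is solvable in a strictly smaller ball (Theorem~\ref{thm:comp}). A sharp isoperimetric inequality for the existence threshold follows (Theorem~\ref{thm:FK}). We then show that the question has a negative answer for general domains, even if one allows a multiplicative constant (Theorem~\ref{thm:fail}).

The proof of the positive results does not try to show that $u^*$ is a subsolution. We average $|\nabla u|^2$ over each level set with the weight $x\cdot\nu$, and build a radial function having this average as its squared slope. By the Pohozaev identity, the derivative of the average with respect to the level contains $f$ with the same coefficient as in the radial equation. This is why neither the sign nor the monotonicity of $f$ matters. The joint use of the Pohozaev identity and of the isoperimetric inequality on level sets is due to Lions \cite{Lio} (see also \cite{KP}), who applied it to prove radial symmetry in a disc when $f\ge0$.

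Our argument also needs a stronger isoperimetric inequality, of $L_p$-Minkowski type with $p=\frac23$. Inequalities of this kind with $p<1$ were introduced in \cite{BLYZ}. For convex bodies with reflection symmetries they were proved by Saroglou \cite{Sar} and by B\"or\"oczky and Kalantzopoulos \cite{BK}, using coordinatewise products of sets \cite{BL} and a reduction to a Weyl chamber \cite{BF}. Superlevel sets of solutions need not be convex, even in convex domains \cite{HNS}. We therefore adapt that method to nonconvex sets, using only the monotonicity supplied by moving planes (Proposition~\ref{prop:iso}). Our counterexamples are diffuse versions of the surfaces with bounded mean curvature and small enclosed volume of Ferone, Nitsch and Trombetti \cite{FNT}.

Two cases are not decided here: convex domains without symmetries, for which we only obtain a non-sharp inequality (Remark~\ref{rm:convex}), and general simply connected domains in the plane.

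\smallskip
The results are stated in Section~\ref{sec:stat}. Section~\ref{sec:iso} contains the isoperimetric inequality for the superlevel sets, which is used in Section~\ref{sec:comp} to prove the optimality of the ball. The counterexamples are constructed in Section~\ref{sec:fail}. Two computations are collected in the Appendix.

\section{Statements of the results}\label{sec:stat}

We begin by fixing the terminology and by recalling the standard existence tool. A domain is a connected open set, $B_R$ is the open ball of radius $R$ centred at the origin, and $|\cdot|$ also denotes Lebesgue measure. Solutions of \eqref{eq:P} are understood in $C^2(\Omega)\cap C(\overline\Omega)$. A \emph{subsolution} in a domain $D$ is a function $w\in H^1_0(D)$ with $0\le w\le1$ and $-\Delta w\le f(w)$ in the sense of distributions.

Let $L>0$ be a Lipschitz constant of $f$. For measurable $v:D\to[0,1]$ we set
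$$
Tv:=(-\Delta+L)^{-1}\bigl(f(v)+Lv\bigr)\in H^1_0(D).
$$

\begin{proposition}[Monotone iteration]\label{prop:iter}
Let $D$ be a bounded Lipschitz domain and let $w:D\to[0,1]$ satisfy $Tw\ge w$, as every subsolution does. Assume either that $w>0$ in $D$, or that $f(0)\ge0$ and $w\not\equiv0$. Then \eqref{eq:P} has a solution $U\ge w$ in $D$. If $D$ is a ball, $U$ can be taken radial.
\end{proposition}

\begin{proof}
By the weak maximum principle $T$ is order preserving, subsolutions satisfy $Tw\ge w$, and $T1\le1$ because $f(1)\le0$. Hence the functions $T^k1$ decrease and stay above $w$. They are radial if $D$ is a ball. By elliptic regularity they converge to a function $U\in C^2(D)\cap C(\overline D)$ which vanishes on $\partial D$ and satisfies $-\Delta U=f(U)$ and $w\le U\le1$. If $w>0$, then $U>0$. If $f(0)\ge0$ and $w\not\equiv0$, then $-\Delta U+LU\ge0$, and $U>0$ by the strong maximum principle.
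\end{proof}

A set is \emph{Steiner symmetric} with respect to a hyperplane $H$ if every line orthogonal to $H$ meets it in a (possibly empty) segment centred on $H$. The \emph{mirrors} of a group $G\subset O(N)$ are the hyperplanes fixed by the reflections in $G$.

\begin{definition}\label{def:sym}
A bounded domain $\Omega\subset\R^N$ is \emph{fully symmetric} if there is a finite group $G\subset O(N)$, generated by reflections and with no common fixed point other than the origin, such that $\Omega$ is Steiner symmetric with respect to every mirror of $G$.
\end{definition}

No regularity of $\partial\Omega$ is required. The basic example is a domain which is Steiner symmetric with respect to the $N$ coordinate hyperplanes. For convex $\Omega$ the condition just means that $\Omega$ is invariant under such a group $G$.

The following theorem, proved in Sections~\ref{sec:iso} and~\ref{sec:comp}, is the source of all our positive results.

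\begin{theorem}\label{thm:sub}
Let $\Omega$ be fully symmetric and let $u$ solve \eqref{eq:P}. Then there is a radial Lipschitz subsolution $W$ in $\Omega^*$ such that
$$
u^*\le W\le\max u\qquad\text{in }\Omega^* .
$$
If $\Omega$ is not a ball, there is an open annulus in which $W$ is of class $C^2$ and $\Delta W+f(W)>0$.
\end{theorem}

Combined with Proposition~\ref{prop:iter}, it yields a comparison between solutions.

\begin{theorem}[Comparison with the ball]\label{thm:comp}
Let $\Omega$ be fully symmetric and let $u$ solve \eqref{eq:P}. Then \eqref{eq:P} has a radial solution $U$ in $\Omega^*$ such that
$$
u^*\le U\qquad\text{in }\Omega^*.
$$
If $\Omega$ is not a ball, then \eqref{eq:P} is also solvable in a ball of volume strictly less than $|\Omega|$.
\end{theorem}

In particular $\int_\Omega\varphi(u)\le\int_{\Omega^*}\varphi(U)$ for every nondecreasing $\varphi$, so that the ball also sustains the largest total population. To express the result as a Faber--Krahn inequality, we introduce the threshold
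$$
\lambda_f(\Omega):=\inf\bigl\{\lambda>0:\ \eqref{eq:P}\text{ is solvable in $\Omega$ with $\lambda f$ in place of $f$}\bigr\}\in[0,+\infty].
$$

\begin{theorem}[Optimality of the ball for the threshold]\label{thm:FK}
If $\Omega$ is fully symmetric, then
$$
\lambda_f(\Omega)\ge\lambda_f(\Omega^*).
$$
Assume in addition that $\Omega$ is Lipschitz, that $\lambda_f(\Omega)<\infty$, that $f(0)=0$, and that $f\le0$ on $[0,a]$ for some $a>0$. Then equality holds only if $\Omega$ is a ball.
\end{theorem}

The conditions on $f$ in the last statement cover both bistable and ignition terms. Our final result, proved in Section~\ref{sec:fail}, shows that a geometric assumption on $\Omega$ is indispensable.

\begin{theorem}[Non-optimality among general domains]\label{thm:fail}
Let $N\ge2$ and $\Lambda>1$. There exist $a\in(0,\frac12)$ and a bounded Lipschitz domain $\Omega\subset\R^N$ such that problem \eqref{eq:P} with $f=f_a$ is solvable in $\Omega$, but is not solvable in any ball of volume at most $\Lambda|\Omega|$. One can take for $\Omega$ a spherical shell or, if $N\ge3$, a domain homeomorphic to a ball.
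\end{theorem}

\begin{remark}
Shells are invariant under all reflections, so Steiner symmetry cannot be weakened to invariance in Definition~\ref{def:sym}. The condition $f(1)\le0$ is not used in the proof of Theorem~\ref{thm:sub}. It cannot be dropped from Theorem~\ref{thm:comp}, as one sees by taking $f(u)=\mu u$ with $\mu$ the first Dirichlet eigenvalue of a cube.
\end{remark}

\begin{remark}\label{rm:convex}
Let $\Omega$ be any bounded convex domain and let $f(0)\ge0$. If \eqref{eq:P} is solvable in $\Omega$, then it is solvable in a ball of volume at most $N!\,|\Omega|$. Indeed, if $\Omega'$ is the projection of $\Omega$ along a diameter, then $N|\Omega|\ge\operatorname{diam}(\Omega)\,\hn(\Omega')$. By induction on $N$, the set $\Omega$ lies in a rectangular box of volume at most $N!\,|\Omega|$. The solution extended by zero is a subsolution in the box, and we apply Proposition~\ref{prop:iter} and Theorem~\ref{thm:comp}.
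\end{remark}

\section{An isoperimetric inequality for the superlevel sets}\label{sec:iso}

Throughout this section $G$ is a group as in Definition~\ref{def:sym}.

\subsection{Preliminaries on reflection groups and moving planes}

We use the following facts from \cite[Chapter~1]{Hum}. There is a basis $\alpha_1,\dots,\alpha_N$ of $\R^N$, made of normals to mirrors of $G$, with $\alpha_i\cdot\alpha_j\le0$ for $i\ne j$. The images under $G$ of the chamber
$$
\ch:=\{x:\ x\cdot\alpha_i>0\text{ for all }i\}
$$
are pairwise disjoint, and their closures cover $\R^N$.

Let $\beta_1,\dots,\beta_N$ be the dual basis, $\alpha_i\cdot\beta_j=\delta_{ij}$. In this section we use the coordinates $x_i:=x\cdot\alpha_i$, so that $x=\sum_ix_i\beta_i$ and $\ch$ is the positive orthant. We have
\begin{equation}\label{eq:acute}
\beta_i\cdot\beta_j\ge0\qquad\text{for all }i,j .
\end{equation}
To see this, write $\beta_i=v-w$, where $v$ and $w$ are nonnegative combinations of disjoint sets of the $\alpha_j$. Then $0\le\beta_i\cdot w=v\cdot w-|w|^2\le-|w|^2$. Hence $w=0$ and $\beta_i\cdot\beta_j=v\cdot\beta_j\ge0$.

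We need the theorem of Gidas, Ni and Nirenberg in the following form, which is valid without boundary regularity \cite[Theorem~1.3]{BN}.

\begin{theorem}[Berestycki--Nirenberg]\label{thm:BN}
Let $\Omega$ be a bounded domain, Steiner symmetric with respect to the hyperplane $\alpha^\perp$, and let $f$ be Lipschitz. Let $u\in C^2(\Omega)\cap C(\overline\Omega)$ be a positive solution of $-\Delta u=f(u)$ vanishing on $\partial\Omega$. Then $u$ is symmetric with respect to $\alpha^\perp$, and $\nabla u(x)\cdot\alpha<0$ for all $x\in\Omega$ with $x\cdot\alpha>0$.
\end{theorem}

We also need the multiplicative Brunn--Minkowski inequality. For open sets $A,B\subset\ch$ and $\e\in(0,1)$, let $A^{1-\e}B^\e$ be the open set of points with coordinates $x_i^{1-\e}y_i^\e$, where $x\in A$ and $y\in B$. Then
\begin{equation}\label{eq:PL}
|A^{1-\e}B^\e|\ge|A|^{1-\e}|B|^\e .
\end{equation}
This is the Pr\'ekopa--Leindler inequality (see \cite{Gar}) applied to the functions $s\mapsto e^{s_1+\dots+s_N}\chi_E(\sum_ie^{s_i}\beta_i)$ with $E=A$, $B$ and $A^{1-\e}B^\e$. No convexity is involved.

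\subsection{Geometry of the superlevel sets}

\begin{definition}
A set $K\subset\R^N$ is \emph{$G$-monotone} if $K=\{g<1\}$, where $g$ is $G$-invariant, positively $1$-homogeneous, positive and $C^1$ in $\R^N\setminus\{0\}$, and
$$
\nabla g\cdot\beta_i\ge0\quad\text{in }\overline\ch\setminus\{0\},\qquad i=1,\dots,N .
$$
\end{definition}

For such a set we denote by $\nu$ the outer unit normal and we put
$$
h(x):=x\cdot\nu(x),\qquad x\in\partial K .
$$
By Euler's identity $h=1/|\nabla g|>0$, and by the divergence theorem $\int_{\partial K}h\dd\hn=N|K|$.

\begin{lemma}\label{lem:levels}
Let $\Omega$ be fully symmetric with group $G$, and let $u$ solve \eqref{eq:P}. Then $x\cdot\nabla u<0$ in $\Omega\setminus\{0\}$, the maximum $M$ of $u$ is attained only at the origin, and $K_t:=\{u>t\}$ is $G$-monotone for every $t\in(0,M)$.
\end{lemma}

\begin{proof}
By Theorem~\ref{thm:BN}, $u$ is $G$-invariant. Let $x\in\Omega\cap\overline\ch$, $x\neq0$, and set $c_i:=-\nabla u(x)\cdot\alpha_i$. The same theorem gives $c_i>0$ if $x_i>0$, and $c_i=0$ if $x_i=0$. Since $-\nabla u(x)=\sum_jc_j\beta_j$, we get from \eqref{eq:acute}
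\begin{equation}\label{eq:mono}
-\nabla u(x)\cdot\beta_i\ge c_i|\beta_i|^2\ge0,\qquad
-x\cdot\nabla u(x)\ge\sum_ix_ic_i|\beta_i|^2>0 .
\end{equation}
By invariance, $x\cdot\nabla u<0$ in all of $\Omega\setminus\{0\}$.

Thus $u$ increases as one moves from $x\in\Omega$ straight towards the origin. The set $\{u\ge u(x)\}$ is a compact subset of $\Omega$, so the whole segment $[0,x]$ lies in $\Omega$. It follows that along each ray $u$ decreases strictly from $M=u(0)$ to $0$, crossing each level $t\in(0,M)$ once and transversally. The equation $u(x/g(x))=t$ therefore defines a positive, $G$-invariant, $1$-homogeneous function $g$ with $K_t=\{g<1\}$. It is $C^2$ away from the origin by the implicit function theorem. Finally, $\nabla g(x)$ is a positive multiple of $-\nabla u(x/g(x))$, and we conclude by \eqref{eq:mono}.
\end{proof}

\subsection{The inequality}

For $p=1$ the next inequality would be the classical isoperimetric inequality. By Jensen's inequality it becomes stronger as $p$ decreases.

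\begin{proposition}\label{prop:iso}
Let $K$ be $G$-monotone, let $|K|=|B_r|$, and let $p\in(0,1)$. Then
\begin{equation}\label{eq:iso}
\int_{\partial K}h^{1-p}\dd\hn\ge N|K|\,r^{-p},
\end{equation}
with equality only if $K=B_r$.
\end{proposition}

\begin{proof}
Put $A:=K\cap\ch$, $B:=B_r\cap\ch$ and $A_\e:=A^{1-\e}B^\e$. By invariance $|A|=|B|$, so \eqref{eq:PL} gives
\begin{equation}\label{eq:Aeps}
|A_\e|\ge|A| .
\end{equation}
We bound $|A_\e|$ from above to first order in $\e$.

\smallskip\noindent\emph{Step 1.}
We claim that for every $z\in A_\e$ there are $x\in A$ and $y\in B$ with
\begin{equation}\label{eq:pmean}
z_i^p=(1-\e)x_i^p+\e y_i^p,\qquad i=1,\dots,N .
\end{equation}
Both $g$ and the Euclidean norm are nondecreasing in each coordinate on $\ch$, the latter by \eqref{eq:acute}. Hence $A$ and $B$ are stable under multiplication of the coordinates by factors in $(0,1]$. Write $z_i=\tilde x_i^{1-\e}\tilde y_i^{\e}$ with $\tilde x\in A$ and $\tilde y\in B$. By the arithmetic-geometric mean inequality,
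$$
z_i\le m_i:=\bigl((1-\e)\tilde x_i^p+\e\tilde y_i^p\bigr)^{1/p}.
$$
The points with coordinates $x_i:=\tilde x_iz_i/m_i$ and $y_i:=\tilde y_iz_i/m_i$ then satisfy the claim.

\smallskip\noindent\emph{Step 2.}
We show that, uniformly for $z\in A_\e$ as $\e\to0^+$,
\begin{equation}\label{eq:gbound}
g(z)\le1+\frac\e p\Bigl(\bigl(r|\nabla g(z)|\bigr)^p-1\Bigr)+o(\e).
\end{equation}
We may assume $g(z)\ge\frac12$. The function
$$
\Gamma(\zeta):=g\Bigl(\sum_i\zeta_i^{1/p}\beta_i\Bigr)^p
$$
is $1$-homogeneous. Since $1/p>1$, it is $C^1$ on $[0,\infty)^N\setminus\{0\}$ up to the boundary. Take $x,y$ as in \eqref{eq:pmean}, and let $\xi,\eta,\zeta$ have components $x_i^p,y_i^p,z_i^p$. Then
$$
\Gamma(\zeta-\e\eta)=(1-\e)\Gamma(\xi)<1-\e .
$$
For small $\e$ the segment from $\zeta-\e\eta$ to $\zeta$ lies in a fixed compact subset of $[0,\infty)^N\setminus\{0\}$, where $\nabla\Gamma$ is uniformly continuous. Therefore
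\begin{equation}\label{eq:taylor}
g(z)^p=\Gamma(\zeta)\le1-\e+\e\,\nabla\Gamma(\zeta)\cdot\eta+o(\e).
\end{equation}
The numbers $\sigma_i:=z_i\,\nabla g(z)\cdot\beta_i/g(z)$ are nonnegative because $K$ is $G$-monotone, and their sum is $1$ by Euler's identity. By the concavity of $s\mapsto s^p$,
$$
\nabla\Gamma(\zeta)\cdot\eta=g(z)^p\sum_i\sigma_i\Bigl(\frac{y_i}{z_i}\Bigr)^p
\le g(z)^p\Bigl(\sum_i\sigma_i\frac{y_i}{z_i}\Bigr)^p
=\bigl(\nabla g(z)\cdot y\bigr)^p\le\bigl(r|\nabla g(z)|\bigr)^p .
$$
Inserting this in \eqref{eq:taylor} and recalling that $\nabla g$ is bounded, we obtain \eqref{eq:gbound}.

\smallskip\noindent\emph{Step 3.}
Write $z=sx$ with $s=g(z)$ and $x\in\partial K$. Then $|\nabla g(z)|=1/h(x)$, and the volume element is $s^{N-1}h(x)\dd s\dd\hn(x)$. Hence \eqref{eq:gbound} gives
$$
|A_\e|\le|A|+\frac\e p\int_{\partial K\cap\ch}\Bigl(\Bigl(\frac rh\Bigr)^p-1\Bigr)h\dd\hn+o(\e).
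$$
By \eqref{eq:Aeps} the integral is nonnegative. The radial graph $\partial K$ meets the mirrors in an $\hn$-null set, so summing over the chambers we get \eqref{eq:iso}.

\smallskip\noindent\emph{Step 4.}
Suppose that equality holds. Consider the probability measure $\mu:=h\,\hn/(N|K|)$ on $\partial K$ and the function $X:=(r/h)^{p/2}$. Then $\int X^2\dd\mu=1$, while \eqref{eq:iso} with exponent $p/2$ gives $\int X\dd\mu\ge1$. Thus $\int(X-1)^2\dd\mu\le0$, that is, $h\equiv r$. At the points of $\partial K$ nearest to and farthest from the origin we have $h=|x|$. Hence $K=B_r$.
\end{proof}

\section{Optimality of the ball}\label{sec:comp}

Let $\Omega$ be fully symmetric, let $u$ solve \eqref{eq:P}, and let $\Omega^*=B_R$. With the notation of Lemma~\ref{lem:levels}, for $t\in(0,M)$ we define $r(t)$ by $|B_{r(t)}|=|K_t|$ and we set
$$
V(t):=|K_t|,\qquad \Phi(t):=\int_{\partial K_t}|\nabla u|\dd\hn,\qquad
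Q(t):=\Bigl(\frac1{NV(t)}\int_{\partial K_t}|\nabla u|^2\,h\dd\hn\Bigr)^{1/2}.
$$
Since $u$ has no critical values in $(0,M)$, the function $\Phi$ is continuous, $V$ and $r$ are $C^1$, and by the coarea formula
\begin{equation}\label{eq:coarea}
\int_{\partial K_t}\frac{\mathrm d\hn}{|\nabla u|}=-V'=\frac{NV}{r}\,|r'| .
\end{equation}
Moreover $r(0^+)=R$ and $r(M^-)=0$. Let $F$ be a primitive of $f$. The Pohozaev identity in $K_t$, recalled in the Appendix, reads
\begin{equation}\label{eq:poho}
\frac N2\,V(t)Q(t)^2=\int_{K_t}\Bigl(N\bigl(F(u)-F(t)\bigr)-\frac{N-2}2|\nabla u|^2\Bigr)\dd x .
\end{equation}
Thus $Q$ is positive and $C^1$ on $(0,M)$. It stays bounded as $t\to0^+$, because the gradient term in \eqref{eq:poho} is nonpositive. Also $Q(M^-)=0$, because $K_t$ shrinks to the critical point $0$.

The key step is the following pair of inequalities. Both are equalities when $u$ is radial.

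\begin{lemma}\label{lem:ode}
Let $\theta:=Q\,|r'|$. For every $t\in(0,M)$ we have $\theta(t)\ge1$, with equality only if $K_t=B_{r(t)}$, and
\begin{equation}\label{eq:ode}
Q(t)Q'(t)+f(t)\ge\bigl(N-2+\theta(t)\bigr)\frac{Q(t)}{r(t)} .
\end{equation}
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:levels} we can apply Proposition~\ref{prop:iso} to $K_t$ with $p=\frac23$. Using also H\"older's inequality and \eqref{eq:coarea}, we find
$$
\frac{NV}{r^{2/3}}\le\int_{\partial K_t}h^{1/3}\dd\hn
\le\Bigl(\int_{\partial K_t}|\nabla u|^2h\dd\hn\Bigr)^{1/3}\Bigl(\int_{\partial K_t}\frac{\mathrm d\hn}{|\nabla u|}\Bigr)^{2/3}
=\frac{NV}{r^{2/3}}\,\theta^{2/3}.
$$
This proves the assertions on $\theta$.

The derivative of the right-hand side of \eqref{eq:poho} is $-Nf(t)V+\frac{N-2}2\Phi$. Differentiating \eqref{eq:poho} and dividing by $NV$, we get
\begin{equation}\label{eq:exact}
QQ'+f(t)=\frac{N-2}2\,\frac{\Phi}{NV}-\frac{Q^2V'}{2V}
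=\frac{N-2}2\,\frac{\Phi}{NV}+\frac{N\theta}2\,\frac Qr .
\end{equation}
By the classical isoperimetric inequality and the Cauchy--Schwarz inequality,
$$
\Bigl(\frac{NV}r\Bigr)^2\le\hn(\partial K_t)^2\le\Phi\,|V'|=\Phi\,\frac{NV}r\,\frac\theta Q ,
$$
that is, $\Phi/(NV)\ge Q/(r\theta)$. Hence \eqref{eq:exact} yields
$$
QQ'+f(t)\ge\Bigl(\frac{N-2}2\Bigl(\theta+\frac1\theta\Bigr)+\theta\Bigr)\frac Qr\ge(N-2+\theta)\frac Qr .\qedhere
$$
\end{proof}

We can now construct the radial subsolution.

\begin{proof}[Proof of Theorem~\ref{thm:sub}]
Since $1/Q\le|r'|$, the function
$$
\rho(t):=R-\int_0^t\frac{\mathrm d\tau}{Q(\tau)}
$$
is well defined and satisfies
\begin{equation}\label{eq:rho}
\rho(t)\ge r(t)\qquad\text{for all }t\in(0,M).
\end{equation}
It is a decreasing $C^2$ diffeomorphism of $(0,M)$ onto an interval $(\rho_0,R)$ with $\rho_0\ge0$. Let $w$ be its inverse, so that $w'=-Q(w)$ and $w''=Q(w)Q'(w)$. We define
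$$
W(x):=\begin{cases}M&\text{if }|x|\le\rho_0,\\ w(|x|)&\text{if }\rho_0<|x|<R.\end{cases}
$$
As $Q$ is bounded and $Q(M^-)=0$, the function $W$ is Lipschitz, is of class $C^1$ in $B_R$, and tends to $0$ on $\partial B_R$. By \eqref{eq:rho} we have $\{W>t\}=B_{\rho(t)}\supset B_{r(t)}$ for all $t\in(0,M)$, and so $W\ge u^*$.

At a point $x$ with $|x|=\rho(t)$, Lemma~\ref{lem:ode} and \eqref{eq:rho} give
\begin{equation}\label{eq:subs}
\Delta W+f(W)=Q(t)Q'(t)+f(t)-(N-1)\frac{Q(t)}{\rho(t)}\ge\bigl(\theta(t)-1\bigr)\frac{Q(t)}{r(t)}\ge0 .
\end{equation}
In $B_{\rho_0}$ we have $\Delta W+f(W)=f(M)=-\Delta u(0)\ge0$. Given $0\le\varphi\in C_c^\infty(B_R)$, we integrate by parts in $\{|x|>\rho(t)\}$ and let $t\to M^-$. The boundary term tends to zero with $Q(t)$, and we obtain $\int\nabla W\cdot\nabla\varphi\le\int f(W)\varphi$. Thus $W$ is a subsolution.

If $\theta\equiv1$, then every $K_t$ is a ball centred at the origin, and so is their union $\Omega$. Otherwise $\theta>1$ on some open interval, and \eqref{eq:subs} is strict on the corresponding annulus.
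\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:comp}]
The first assertion follows from Theorem~\ref{thm:sub} and Proposition~\ref{prop:iter}, since $W>0$ in $B_R$.

Assume that $\Omega$ is not a ball. For $\lambda\in(0,1]$, let $T_\lambda$ be the operator $T$ on $B_R$ associated with $\lambda f$, with the same constant $L$. By the last part of Theorem~\ref{thm:sub}, there is $0\le\psi\in C_c^\infty(B_R)$, $\psi\not\equiv0$, such that
$$
(-\Delta+L)(T_1W-W)=\Delta W+f(W)\ge\psi
$$
in the sense of distributions. The maximum principle and Hopf's lemma give
$$
T_1W-W\ge(-\Delta+L)^{-1}\psi\ge c\,(R-|x|)
$$
for some $c>0$. On the other hand, since $f(W)$ is bounded,
$$
|T_\lambda W-T_1W|=(1-\lambda)\bigl|(-\Delta+L)^{-1}f(W)\bigr|\le C(1-\lambda)(R-|x|).
$$
Hence $T_\lambda W\ge W$ for some $\lambda<1$. By Proposition~\ref{prop:iter}, problem \eqref{eq:P} with $\lambda f$ has a solution $v$ in $B_R$. Then $v(x/\sqrt\lambda)$ solves \eqref{eq:P} in $B_{\sqrt\lambda R}$.
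\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:FK}]
The inequality follows by applying Theorem~\ref{thm:comp} to $\lambda f$.

Under the additional assumptions, we show that the infimum $\bar\lambda:=\lambda_f(\Omega)$ is attained. Let $u_k$ be solutions corresponding to $\lambda_k\to\bar\lambda$. We have $\max u_k>a$, since otherwise $u_k$ would be subharmonic and could not be positive. By global H\"older estimates and interior Schauder estimates, a subsequence converges in $C(\overline\Omega)\cap C^2_{\rm loc}(\Omega)$. The limit $u$ satisfies $-\Delta u=\bar\lambda f(u)$ and $0\le u\le1$, vanishes on $\partial\Omega$, and has $\max u\ge a$. In particular $\bar\lambda>0$. Since $f(0)=0$, the strong maximum principle gives $u>0$.

If $\Omega$ is not a ball, Theorem~\ref{thm:comp} provides a solution for $\bar\lambda f$ in a ball $B_{R'}$ with $R'<R$. By scaling, $\lambda_f(B_R)\le(R'/R)^2\bar\lambda<\bar\lambda$.
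\end{proof}

\section{Non-optimality among general domains}\label{sec:fail}

In this section $f=f_a$, and $\delta:=1-2a\in(0,\frac1{100}]$ is a small parameter, so that
\begin{equation}\label{eq:split}
f(s)=s(1-s)\bigl(s-\tfrac12\bigr)+\tfrac\delta2\,s(1-s).
\end{equation}
We first show that a ball which carries a solution has volume at least of order $\delta^{-N}$.

\begin{lemma}\label{lem:ball}
If $R\le\sqrt2\,(N-1)/\delta$, then \eqref{eq:P} has no solution in $B_R$.
\end{lemma}

\begin{proof}
The travelling wave profile $\psi(s):=(1+e^{s/\sqrt2})^{-1}$ satisfies $\psi'=-\psi(1-\psi)/\sqrt2$ and $\psi''+f(\psi)=\frac\delta2\psi(1-\psi)$. Hence the functions $v_s(x):=\psi(|x|-s)$ satisfy
\begin{equation}\label{eq:super}
\Delta v_s+f(v_s)=v_s(1-v_s)\Bigl(\frac\delta2-\frac{N-1}{\sqrt2\,|x|}\Bigr)<0\qquad\text{for }0<|x|<R .
\end{equation}
Suppose that $U$ is a solution in $B_R$. Since $f(1)=0$, the strong maximum principle gives $\max U<1$. On $\overline B_R$ the functions $v_s$ increase with $s$, and they tend uniformly to $0$ as $s\to-\infty$ and to $1$ as $s\to+\infty$. Thus for some $s$ we have $v_s\ge U$, with equality at a point $x_0$.

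This point is not on $\partial B_R$, where $U=0$. It is not the origin either, because $U$ is differentiable there and $\psi'<0$. Therefore $\Delta v_s(x_0)\ge\Delta U(x_0)=-f(v_s(x_0))$, which contradicts \eqref{eq:super}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:fail}]
By Lemma~\ref{lem:ball}, it suffices to find domains of the required types which carry a solution and have volume $O(\delta^{1-N}\log\frac1\delta)$ as $\delta\to0^+$.

\smallskip\noindent\emph{Step 1: shells.}
Let $\gamma:=\delta/200$, and let $w$ be the even solution of
\begin{equation}\label{eq:w}
w''+f(w)=\gamma,\qquad w(0)=1-\delta,\qquad w'(0)=0 .
\end{equation}
We check in the Appendix that $w$ decreases to $0$ on an interval $[0,\ell]$, and that
\begin{equation}\label{eq:ell}
\ell\le C\log\tfrac1\delta,\qquad |w'|\le1\ \text{ on }[-\ell,\ell],
\end{equation}
where $C$ is an absolute constant. Set $R_0:=2(N-1)/\gamma$, $R_1:=R_0+2\ell$, and
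$$
S:=\{R_0<|x|<R_1\},\qquad W(x):=w(|x|-R_0-\ell).
$$
Then $0<W<1$ in $S$, $W=0$ on $\partial S$, and
\begin{equation}\label{eq:slack}
\Delta W+f(W)\ge\gamma-\frac{N-1}{R_0}=\frac\gamma2\qquad\text{in }S .
\end{equation}
By Proposition~\ref{prop:iter}, problem \eqref{eq:P} is solvable in $S$. By \eqref{eq:ell}, $|S|=O(\delta^{1-N}\log\frac1\delta)$.

\smallskip\noindent\emph{Step 2: topological balls.}
Let $N\ge3$. We use the margin in \eqref{eq:slack} to drill a hole through the shell. Fix a unit vector $e$, let $\sigma(x)$ be the distance of $x$ from the axis $\R e$, and put
$$
z:=\Bigl(\log\frac{3R_1}\sigma\Bigr)^{1/2}\ge1\qquad\text{in }S\setminus\R e .
$$
Since $z$ is a decreasing function of $\sigma$ and $N\ge3$,
$$
-\Delta z=-z_{\sigma\sigma}-\frac{N-2}\sigma z_\sigma\ge-z_{\sigma\sigma}-\frac1\sigma z_\sigma=\frac1{4\sigma^2z^3}.
$$
Hence $-\Delta z-Lz\to+\infty$ as $\sigma\to0$, and so $-\Delta z-Lz\ge-C_1$ in $S\setminus\R e$ for some $C_1>0$. Choose $\eta\in(0,\gamma/(2C_1))$ so small that the set $\{W>\eta z\}$ is nonempty. This set is relatively compact in $S\setminus\R e$, and on it
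$$
\Delta(W-\eta z)+f(W-\eta z)\ge\frac\gamma2+\eta(-\Delta z-Lz)\ge0 .
$$
As $f(0)=0$, Kato's inequality shows that $(W-\eta z)_+$ is a nontrivial subsolution. For small $\e>0$ its support is contained in
$$
\Omega:=\{x\in S:\ x\cdot e<(1-\e)|x|\}.
$$
This is a Lipschitz domain. In polar coordinates it is the product of an interval and an open spherical cap, so it is homeomorphic to a ball. By Proposition~\ref{prop:iter}, problem \eqref{eq:P} is solvable in $\Omega$, and $|\Omega|\le|S|$.
\end{proof}

\section{Appendix}

\subsection{The Pohozaev identity on a superlevel set}

Fix $t\in(0,M)$. The vector field
$$
Y:=(x\cdot\nabla u)\nabla u+\Bigl(F(u)-F(t)-\frac12|\nabla u|^2\Bigr)x
$$
is $C^1$ near $\overline{K_t}$, and
$$
\operatorname{div}Y=(x\cdot\nabla u)\bigl(\Delta u+f(u)\bigr)+N\bigl(F(u)-F(t)\bigr)-\frac{N-2}2|\nabla u|^2 .
$$
The first term vanishes by the equation. On $\partial K_t$ we have $u=t$ and $\nabla u=-|\nabla u|\nu$, so that $Y\cdot\nu=\frac12|\nabla u|^2h$. The divergence theorem gives \eqref{eq:poho}.

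\subsection{Proof of \eqref{eq:ell}}

Let $m:=1-\delta$. The solution of \eqref{eq:w} satisfies $(w')^2=2E(w)$, where by \eqref{eq:split}
$$
E(t):=\int_t^m\bigl(f(s)-\gamma\bigr)\dd s
=\frac{t^2(1-t)^2-m^2\delta^2}4+\frac\delta2\int_t^ms(1-s)\dd s-\gamma(m-t).
$$
On $[0,m]$ we have $E\le\frac1{64}+\frac\delta{12}<\frac12$, which gives the bound on $w'$.

For $s\in[\frac34,m]$ we have $f(s)\ge\frac3{16}(1-s)$ and $\gamma\le\frac1{16}(1-s)$. Hence $w''(0)<0$ and
$$
E(t)\ge\frac{(1-t)^2-\delta^2}{16}\qquad\text{for }t\in[\tfrac34,m].
$$
Since $\int_{3/4}^1s(1-s)\dd s=\frac5{192}$ and $\delta\le\frac1{100}$, we also have
$$
E(t)\ge\frac{t^2}{64}-\frac{\delta^2}4+\frac\delta2\Bigl(\frac5{192}-\frac{\delta^2}2\Bigr)-\frac\delta{200}\ge\frac{t^2}{64}+\frac\delta{200}\qquad\text{for }t\in[0,\tfrac34].
$$
Thus $E>0$ on $[0,m)$, and $w$ decreases until it vanishes at $\ell=\int_0^m(2E(t))^{-1/2}\dd t$. The two lower bounds on $E$ give $\ell\le C\log\frac1\delta$.

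\end{document}
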